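\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amssymb}

\title[cone groups without choice]{The cone groups and the archipelago group are isomorphic without choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}

\newcommand{\GS}{\mathbb{GS}}
\newcommand{\HA}{\mathbb{HA}}
\newcommand{\Red}{\operatorname{Red}}
\newcommand{\Ar}{\mathcal{A}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\So}{\mathcal{S}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}

\keywords{fundamental group, Griffiths space, harmonic archipelago, infinite word, axiom of choice, Baire property}
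\subjclass[2020]{Primary 55Q52, 03E25, 03E15; Secondary 20A15, 20F34}

\begin{document}

\begin{abstract}
The fundamental groups of the Griffiths double cone, of the triple cone and of the harmonic archipelago are known to be isomorphic by arguments which well-order the continuum. We show that the axiom of choice is not needed. There are explicitly defined isomorphisms, constructed in ZF + DC, and they are Baire measurable. The construction also covers wedges of up to continuum many cones, and archipelago groups whose factors have size at most continuum and no involutions. Involutions turn out to be a true obstruction. The archipelago groups having them in infinitely many factors are all isomorphic to one another, but the conjecture of Conner, Hojka and Meilstrup that they are isomorphic to the harmonic archipelago group is false for Baire measurable isomorphisms and unprovable in ZF + DC.
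\end{abstract}

\maketitle

\section{Introduction}

The Griffiths double cone $\GS_2$ consists of two cones over the Hawaiian earring, glued at the wild points of their bases. Each half is contractible, but the union is not simply connected \cite{G}. For any set $K$ we let $\GS_K$ denote the metric wedge of such cones indexed by $K$, as in \cite{Cor1}. A close relative is the harmonic archipelago $\HA$ of Bogley and Sieradski \cite{BS}, a disk carrying a sequence of hills of height one whose bases converge to a boundary point. Its fundamental group is the case $G_n=\Z$ of the \emph{archipelago group}
$$\Ar(\{G_n\})=\circledast_{n\in\omega}G_n/\langle\langle *_{n\in\omega}G_n\rangle\rangle$$
of Conner, Hojka and Meilstrup \cite{CHM}, the topologist's product modulo the finite words. We write $\Ar(G)$ when every factor is $G$.

Corson discovered that many of these groups coincide. He proved that $\pi_1(\GS_2)\simeq\pi_1(\GS_\kappa)$ for $2\leq\kappa\leq 2^{\aleph_0}$ \cite{Cor1}, and confirmed the conjecture of Cannon and Conner that $\pi_1(\GS_2)\simeq\pi_1(\HA)$ (see \cite{Cor3} and the first version of \cite{Cor1}). He also showed that $\Ar(\{G_n\})\simeq\Ar(\Z)$ when the $G_n$ are nontrivial, of size at most continuum, and without involutions \cite{Cor2}. Each proof well-orders the set of words and makes continuum many arbitrary choices.

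In \cite{Cor1} he raises the question of a constructive isomorphism, and shows that no continuous map induces one between $\pi_1(\GS_2)$ and $\pi_1(\GS_3)$. He compares the situation to that of the additive groups $\mathbb{R}$ and $\mathbb{R}^2$, which are isomorphic but admit no Baire measurable isomorphism. One would expect choice to be as indispensable here as it is there. Our main result says otherwise. Below, ZF + DC is set theory with only the principle of dependent choices, and $|G|\leq 2^{\aleph_0}$ means that $G$ injects into $\mathbb{R}$.

\begin{bigtheorem}\label{main}
The following are provable in ZF + DC. Let $K\subseteq\mathbb{R}$ have at least two elements and let $1<|G_n|\leq 2^{\aleph_0}$ for all $n$.
\begin{enumerate}
\item $\pi_1(\GS_K)\simeq\pi_1(\HA)$.
\item If only finitely many $G_n$ contain an involution then $\Ar(\{G_n\})\simeq\pi_1(\HA)$.
\item If infinitely many $G_n$ contain an involution then $\Ar(\{G_n\})\simeq\Ar(\Z/2)$.
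\end{enumerate}
\end{bigtheorem}

So in Shelah's model \cite{Sh}, where all sets of reals have the Baire property, $\mathbb{R}$ and $\mathbb{R}^2$ are not isomorphic while $\pi_1(\GS_2)$, $\pi_1(\GS_3)$ and $\pi_1(\HA)$ are. The same follows for the first homology groups of these spaces, whose isomorphism was also known only through the axiom of choice (see the discussion in \cite{Cor3}). For countable factors, parts (2) and (3) are the two halves of \cite[Theorem A]{CHM}. The homomorphism used in that paper is not injective, and the repair in \cite{Cor2} concerns only the first half.

Our isomorphisms are given by a definition, and we can say how regular they are. Elements of all the above groups are represented by infinite reduced words. When $K$ and the $G_n$ are countable, these words form a standard Borel space. A \emph{lift} of a homomorphism is a map on reduced words which induces it. We call a homomorphism \emph{Baire measurable} if it has a lift $h$ such that $h\circ e$ has the Baire property for every Borel map $e$ from a Polish space to the reduced words. Such homomorphisms are closed under composition, because a map with the Baire property is Borel on a comeager set.

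\begin{bigtheorem}\label{measurable}
If $K$ and the $G_n$ are countable then the isomorphisms in Theorem \ref{main} and their inverses are Baire measurable. Their lifts are also measurable for every Borel probability measure.
\end{bigtheorem}

This runs against the usual behavior of quotients by ``finite'' substructures. For instance, an automorphism of $\mathcal{P}(\omega)/\mathrm{Fin}$ with a Baire measurable lift is induced by a map on $\omega$ \cite{V}, and there is a large literature of results of this kind \cite{FGVV}. For the descriptive set theory of homotopy in $\GS_2$ and $\HA$, see Wu \cite{Wu}.

It remains to compare the two groups in Theorem \ref{main}. Conner, Hojka and Meilstrup conjectured that $\Ar(\Z/2)\simeq\Ar(\Z)$ \cite[Question 1]{CHM}, and both groups are locally free. Here the analogy with $\mathbb{R}$ and $\mathbb{R}^2$ does point the right way.

\begin{bigtheorem}\label{involutions}
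\
\begin{enumerate}
\item No injective homomorphism from $\Ar(\Z/2)$ to $\pi_1(\HA)$ is Baire measurable.
\item If ZF is consistent then so is ZF + DC together with the statement that $\Ar(\Z/2)$ does not embed in $\pi_1(\HA)$.
\end{enumerate}
\end{bigtheorem}

Together the theorems give a complete classification. Up to Baire measurable isomorphism there are exactly two archipelago groups with countable nontrivial factors. They are distinguished by whether infinitely many factors contain an involution, and the groups $\pi_1(\GS_K)$ with $K$ countable and $|K|\geq 2$ all belong to the class without involutions. We make no claim about nonmeasurable isomorphisms between the two classes. Our construction is a recursion of length $\omega_1$, and we do not know whether the lifts in Theorem \ref{measurable} can be made Borel.

The paper is laid out as follows. Section \ref{words} reviews infinite words and puts the cone groups and archipelago groups in a common setting. Theorem \ref{main} is proved in Section \ref{isom}, Theorem \ref{measurable} in Section \ref{meas}, and Theorem \ref{involutions} in Section \ref{last}.

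\section{The word groups}\label{words}

In this section and the next we work in ZF + DC. The results which we quote were proved in ZFC. However, each instance of them involves only countably many letters or cones, and is a $\Pi^1_2$ statement about a real coding these data. By Shoenfield's absoluteness theorem they are available to us.

Let $\{G_n\}_{n\in\omega}$ be nontrivial groups. A \emph{letter of level $n$} is a nontrivial element of $G_n$. A \emph{word} is a function from a totally ordered set of \emph{positions} to the letters, having only finitely many letters of each level. We identify words which differ by an order isomorphism and write $\equiv$ for this identity. The empty word is $E$, and $d(W)$ is the least level occurring in $W$. A \emph{subword} is a restriction to an interval, and $W[i,j]$ is the subword running from position $i$ to position $j$. Concatenations, finite or infinite, and inverses are defined as usual.

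The positions of a word have a standard enumeration: first by level, and from left to right within a level. A word is determined by the sequence of its finite restrictions to the levels $\leq n$. Let $p_n(W)\in G_0*\cdots*G_n$ be the value of the $n$-th restriction, and write $W\sim U$ if $p_n(W)=p_n(U)$ for all $n$. The words modulo $\sim$ form the \emph{topologist's product} $\Ho=\circledast_n G_n$. Let $\Ho_n$ be the subgroup represented by words with all levels $\geq n$. A word is \emph{reduced} if no nonempty subword is $\sim E$ and no two adjacent letters have the same level. We write $\Red$ for the set of reduced words.

\begin{lemma}[{\cite[Theorem 1.4, Corollary 1.7]{E}}]\label{eda}
Every word is $\sim$ to a unique reduced word. If $U,V$ are reduced then $U\equiv U_0xT$ and $V\equiv T^{-1}x'V_0$, where $x,x'$ are either both empty or letters of the same level with $xx'\neq 1$, and $U_0(xx')V_0$ is reduced.
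\end{lemma}

\begin{lemma}\label{normal}
Let $T\equiv t_0x_1t_1\cdots x_kt_k$ with $k\geq 1$, where the $x_i$ are letters of level $n$ and the words $t_i$ have only higher levels. If $T\sim E$ then $t_i\sim E$ for some $0<i<k$. If all $t_i$ are reduced and $t_1,\ldots,t_{k-1}$ are nonempty then $T$ is reduced.
\end{lemma}

\begin{proof}
If no inner $t_i$ is $\sim E$ then for large $m$ each of them has $p_m(t_i)\neq 1$. Then $p_m(T)\neq 1$ by the normal form in free products. For the second claim, apply the first to subwords of $T$.
\end{proof}

\begin{definition}
A \emph{family} is a set of reduced words which contains all words of length at most one and is closed under subwords and inverses. For a family $\So$, let $\langle\So\rangle$ be the family of reduced words which are finite concatenations of members of $\So$. We call $\So$ \emph{closed} if $\langle\So\rangle=\So$.

A \emph{system} consists of nontrivial groups $G_n$ with injections into $2^\omega$, a closed family $\N$, and letters $y_n\in G_n$, called \emph{markers}, such that no member of $\N$ contains infinitely many markers. The \emph{group of the system} is $\Ho/\langle\langle\N\rangle\rangle$. The system is \emph{of the first kind} if no $G_n$ contains an involution, and \emph{of the second kind} if every $y_n$ is an involution.
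\end{definition}

\begin{theorem}\label{systems}
Two systems of the same kind have isomorphic groups.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{systems}]
When $\N$ is the family of finite reduced words we get $\Ar(\{G_n\})$, and any markers will do. This group is unchanged if finitely many factors are deleted, or if consecutive finite blocks of factors are replaced by their free products \cite[Lemma 17, Proposition 18]{CHM}. So we may assume that none or all of the $G_n$ contain an involution, and we obtain a system of the first or second kind. Also $\pi_1(\HA)\simeq\Ar(\Z)$ \cite[Theorem 5, Proposition 13]{CHM}.

For the cones, let $G_n$ be free on $\{a_{k,n}\}_{k\in K}$. A word is \emph{pure} if, for a single $k$, all its letters are powers of generators $a_{k,n}$. By \cite[Section 2]{Cor1}, $\pi_1(\GS_K)$ is $\Ho$ modulo the normal closure of the pure words. Let $\N$ consist of the reduced finite concatenations of pure words and single letters; it has the same normal closure. Fix distinct $k,k'\in K$ and put $y_n=a_{k,n}a_{k',n}$. A pure word contains no marker, so this is a system of the first kind.
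\end{proof}

Fix a system. For a family $\So\supseteq\N$, let $\Gamma(\So)$ be the group with a generator $[W]$ for each $W\in\So$ and the relations
$$[UV]=[U][V]\quad(UV\in\So),\qquad [W^{-1}]=[W]^{-1},\qquad [W]=1\quad(W\in\N).$$
An inclusion of families induces a homomorphism, which we leave out of the notation. We will never need it to be injective.

\begin{lemma}\label{presentation}
The map $\Gamma(\So)\to\Gamma(\langle\So\rangle)$ is an isomorphism, and $\Gamma(\Red)$ is the group of the system.
\end{lemma}

\begin{proof}
Send $W\in\langle\So\rangle$ to the product of the factors in a factorization into members of $\So$. Two factorizations have a common refinement, so this is well defined and respects the relations. It inverts the given map. By Lemma \ref{eda}, and since letters lie in $\N$, sending a reduced word $W$ to $[W]$ is a homomorphism $\Ho\to\Gamma(\Red)$ which kills $\N$. It induces the inverse of the evident map $\Gamma(\Red)\to\Ho/\langle\langle\N\rangle\rangle$.
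\end{proof}

We will have to pick factorizations without making choices. A \emph{cut} of a word divides it into an initial and a terminal subword. A cut is \emph{rational} if it lies immediately before or after some position. A cut of $W$ is \emph{singular} for $\So$ if it separates no positions $i<j$ with $W[i,j]\in\So$.

\begin{lemma}\label{factor}
A reduced word $W$ lies in $\langle\So\rangle$ if and only if it has finitely many singular cuts and some finite set of rational and singular cuts divides it into members of $\So$.
\end{lemma}

\begin{proof}
Take a factorization of $W$ into members of $\So$. No singular cut is interior to a factor, so there are finitely many. For each nonsingular cut of the factorization, take $i<j$ separated by it with $W[i,j]\in\So$, and add the cuts just before $i$ and just after $j$. Now delete the cuts which are neither rational nor singular. Each resulting factor lies inside an original factor or inside one of the $W[i,j]$. The converse is trivial.
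\end{proof}

The rational cuts inherit an enumeration from the positions, and the singular ones can be listed from left to right. So for $W\in\langle\So\rangle$ there is a first finite set of cuts as in the lemma. We call the result the \emph{standard factorization} of $W$ over $\So$.

\section{Theorem \ref{main}}\label{isom}

We start with an outline. Fix two systems of the same kind. The markers of both will be written $y_n$. We build isomorphisms $\Gamma(\K)\to\Gamma(\Lo)$ for larger and larger closed families $\K$ and $\Lo$ in the two systems. Three ideas are taken from \cite{Cor1}: working with sets of words closed under subwords, reducing to concatenations of type $\omega$ and of dense type, and surrounding the factors of such a concatenation with letters which prevent cancellation.

Corson adjoins one word at a time and selects surrounding words which have not been used before. We adjoin a whole class of words at once. Each factor is surrounded by a word spelling out its name. This gives injections in both directions between the new words of the two systems, and a Schr\"oder--Bernstein argument combines them. That argument does not match every new word, but it matches a subword of every new word. Since a word has only countably many positions, $\omega_1$ repetitions exhaust everything. To make sure that the injections produce words which are really new, each factor also carries a well-ordered word recording the stage at which it appeared.

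Subsection \ref{elem} describes the new words, and subsection \ref{step} performs one extension, given the injections. Subsection \ref{towers} studies the stages at which words appear. The injections are constructed in subsection \ref{codes}, and the proof is finished in subsection \ref{finish}.

\subsection{Elementary words}\label{elem}

Let $\K$ be a closed family and $W$ a reduced word. Call positions $i\leq j$ related if $W[i,j]\in\K$. This defines an equivalence relation whose classes are intervals. The corresponding subwords are the \emph{blocks} of $W$ over $\K$.

Suppose $W\notin\K$. We say $W$ is a \emph{ray} over $\K$ if all its proper initial subwords lie in $\K$, and \emph{dense} over $\K$ if all its blocks lie in $\K$. Rays, inverses of rays, and dense words are called \emph{elementary}.

Since $\K$ is closed, a ray has no last position and has only one block, and its inverse is not a ray. A dense word has at least two blocks and no two of them are adjacent, so its blocks are densely ordered. The three types of elementary word are therefore mutually exclusive. Cutting a block of an arbitrary reduced word next to one of its positions shows that
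\begin{equation}\label{blockeq}
\text{each block is } U^{-1}V, \text{ where each of } U,V \text{ is a ray or lies in } \K.
\end{equation}

We divide each elementary word into \emph{pieces}. The pieces of a dense word are its blocks. In a ray, call a position a \emph{record} if its level is smaller than that of every later position. Each nonempty terminal subword contains a record, namely its last position of least level. The levels of the records increase, so they form a cofinal sequence of type $\omega$. Cutting after each record gives the pieces $W_0,W_1,\ldots$ of the ray. Here $d(W_k)$ is the level of the $k$-th record, so $d(W_0)<d(W_1)<\cdots$. The pieces of the inverse of a ray are the inverses of its pieces.

\begin{lemma}\label{pieces}
Let $T$ be a subword of an elementary word $W$. If $T$ meets finitely many pieces of $W$ then $T\in\K$. Otherwise $T$ is elementary of the same type as $W$, and its pieces are its nonempty intersections with the pieces of $W$.
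\end{lemma}

\begin{proof}
In the dense case, the blocks of $T$ are its intersections with the blocks of $W$, and $T$ meets at most one block or infinitely many. Let $W$ be a ray. A subword meeting finitely many pieces lies in a proper initial subword. Otherwise $W\equiv UT$ with $U\in\K$, so $T\notin\K$ and $T$ is a ray. Being a record depends only on later positions, which gives the claim about pieces. Inverses of rays are handled by inverting.
\end{proof}

The \emph{core} $T^\circ$ of an elementary word $T$ is obtained by removing its first piece and its last piece, when these exist. If $T$ is an elementary subword of $W$ then $T^\circ$ is elementary and is a concatenation of entire pieces of $W^\circ$.

\subsection{One extension}\label{step}

\begin{definition}
A \emph{stage} consists of closed families $\K$ and $\Lo$ in the two systems, each including the family $\N$ of its system, an isomorphism $\phi:\Gamma(\K)\to\Gamma(\Lo)$, and \emph{spellings} $\sigma$ and $\sigma'$. Here $\sigma$ assigns to each $W\in\K$ a finite sequence $(V_1,\ldots,V_k)$ in $\Lo$ with $\phi[W]=[V_1]\cdots[V_k]$, and $\sigma'$ does the same for $\phi^{-1}$. A stage \emph{extends} another if its families and spellings extend those of the other, and the isomorphisms commute with the maps induced by inclusion.

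A \emph{code} for $\phi$ is an injection $F:\K\setminus\{E\}\to\Lo\setminus\{E\}$ such that
\begin{enumerate}[(C1)]
\item $F(B^{-1})\equiv F(B)^{-1}$ and $[F(B)]=\phi[B]$;
\item if $W$ is elementary over $\K$ with pieces $W_\lambda$, then $f(W)\equiv\prod_\lambda F(W_\lambda)$ is elementary over $\Lo$, of the same type, with pieces $F(W_\lambda)$.
\end{enumerate}

A \emph{successor} of a closed family $\K$ is a closed family $\K^+$ such that
\begin{enumerate}[(S1)]
\item $\K^+=\langle\So\rangle$ for a family $\So$ consisting of $\K$ and some elementary words over $\K$;
\item every ray over $\K$ lies in $\K^+$;
\item every dense word over $\K$ has a subword which is dense over $\K$ and lies in $\K^+$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{extension}
From a stage, a code $F$ for $\phi$ and a code $F'$ for $\phi^{-1}$, one can define a stage extending the given one whose families are successors of $\K$ and $\Lo$.
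\end{proposition}

\begin{proof}
Let $f$ and $f'$ be the maps on elementary words given by (C2). They are injective, since the codes are. For a set $X$ of elementary words of either system, let $X^\perp$ be the set of elementary words of that system having no subword in $X$. The operator
$$\Theta(X)=f'\big(f(X)^\perp\big)^\perp$$
is monotone. As in Banach's proof of the Schr\"oder--Bernstein theorem, let $P$ be its least fixed point and put $Q=f(P)^\perp$, so that $P=f'(Q)^\perp$. Both $P$ and $Q$ are closed under taking elementary subwords. They are closed under inverses because $\Theta$ commutes with inversion.

Let $\widehat Q$ be the set of elementary words over $\K$ whose core lies in $f'(Q)$. Let $\widehat P$ be the set of elementary words over $\Lo$ whose core lies in $f(P)$. By Lemma \ref{pieces} these sets are closed under inverses and elementary subwords, and $f'(Q)\subseteq\widehat Q$, $f(P)\subseteq\widehat P$. Thus
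$$\So=\K\cup P\cup\widehat Q,\qquad \So'=\Lo\cup Q\cup\widehat P$$
are families, and both unions are disjoint. An elementary word outside $P$ has a subword in $f'(Q)$. In the case of a ray this subword is terminal and the rest of the ray lies in $\K$. Hence $\langle\So\rangle$ is a successor of $\K$. Likewise $\langle\So'\rangle$ is a successor of $\Lo$.

We define $\psi:\So\to\Gamma(\So')$. On $\K$ let $\psi(W)=\phi[W]$. For $T\in P\cup\widehat Q$ write $T\equiv S\,T^\circ R$, where $S$ and $R$ are the first and last pieces, or are empty if there is no such piece. Put $T^*\equiv f(T^\circ)$ if $T\in P$, and $T^*\equiv(f')^{-1}(T^\circ)$ if $T\in\widehat Q$. Then $T^*\in\So'$, and we set
$$\psi(T)=\phi[S]\,[T^*]\,\phi[R].$$
In both cases $T^*$ arises from $T^\circ$ by replacing each piece $V$ with a word $V^*$ satisfying $[V^*]=\phi[V]$. The same replacement is used for every elementary subword of $T$.

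The map $\psi$ respects inverses and kills $\N$. Let $T\equiv T_0T_1$ be elementary and in $\So$. We check that $\psi(T)=\psi(T_0)\psi(T_1)$, writing $T_i\equiv S_iT_i^\circ R_i$ when $T_i$ is elementary.

If $T_0\in\K$ then $T_1$ is elementary. We have $T^\circ\equiv V_1\cdots V_kT_1^\circ$ for finitely many pieces $V_i$, with $SV_1\cdots V_k\equiv T_0S_1$ and $R\equiv R_1$. Therefore
$$\psi(T)=\phi[S]\phi[V_1]\cdots\phi[V_k]\,[T_1^*]\,\phi[R]=\phi[T_0]\,\psi(T_1).$$
The case $T_1\in\K$ is symmetric. If both $T_0$ and $T_1$ are elementary then $T$ is dense, $S\equiv S_0$, $R\equiv R_1$, and $T^\circ\equiv T_0^\circ VT_1^\circ$, where $V\equiv R_0S_1$ is empty or a single piece. Then
$$\psi(T)=\phi[S_0]\,[T_0^*]\,\phi[R_0]\phi[S_1]\,[T_1^*]\,\phi[R_1]=\psi(T_0)\psi(T_1).$$

So $\psi$ induces a homomorphism $\Gamma(\So)\to\Gamma(\So')$ compatible with $\phi$. By (C1) it satisfies
$$\psi[W]=[f(W)]\quad(W\in P),\qquad \psi[f'(U)]=[U]\quad(U\in Q).$$
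Exchanging the roles of the systems gives $\psi':\Gamma(\So')\to\Gamma(\So)$, compatible with $\phi^{-1}$, with $\psi'[U]=[f'(U)]$ for $U\in Q$ and $\psi'[f(W)]=[W]$ for $W\in P$. In particular $\psi'[T^*]=[T^\circ]$ for all $T\in P\cup\widehat Q$. Thus $\psi'\psi$ is the identity, and by symmetry so is $\psi\psi'$. Lemma \ref{presentation} now gives the new isomorphism.

To spell a word in $\langle\So\rangle\setminus\K$, take its standard factorization over $\So$. Replace each factor in $\K$ by its old spelling, and each elementary factor $S\,T^\circ R$ by the sequence $\sigma(S),T^*,\sigma(R)$. The spelling $\sigma'$ is extended in the same way.
\end{proof}

\subsection{Towers}\label{towers}

A word is \emph{plain} if its positions are well-ordered and its letters are distinct markers. Plain words are reduced. A \emph{name} is a plain word of order type $\omega$. No name lies in $\N$. Let $\So_0$ be the family consisting of $\N$, the names and their inverses.

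A \emph{tower} is a sequence $\{\K_\beta\}_{\beta\leq\alpha}$ of closed families in which $\K_0=\langle\So_0\rangle$, each $\K_{\beta+1}$ is a successor of $\K_\beta$, and unions are taken at limits. The \emph{rank} of $W\in\K_\alpha$ is the least $\beta$ with $W\in\K_\beta$. It is zero or a successor ordinal. In the next three lemmas all subscripts are at most $\alpha$.

\begin{lemma}\label{plain}
\
\begin{enumerate}
\item A plain word lies in $\K_\beta$ if and only if its order type is less than $\omega^{2+\beta}$. So a plain word of type $\omega^{2+\beta}$ is a ray over $\K_\beta$.
\item No member of $\K_0$ has infinitely many disjoint subwords which are names. No member of $\K_{\beta+1}$ has infinitely many disjoint subwords which are rays over $\K_\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The plain members of $\So_0$ are those of type at most $\omega$, which gives the case $\beta=0$. Assume the claim for $\beta$. A plain word is well-ordered, so it cannot be dense or the inverse of a ray. It is a ray over $\K_\beta$ exactly when its type is $\omega^{2+\beta}$. By (S1) and (S2), the plain members of $\K_{\beta+1}$ are those of type less than $\omega^{2+\beta}\cdot\omega$. Limits are immediate.

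(2) Factor a member of $\K_{\beta+1}$ according to (S1). A subword which is a ray over $\K_\beta$ ends in a ray lying inside the last factor which it meets. By Lemma \ref{pieces} that factor is itself a ray, and our subword includes a terminal part of it. Disjoint subwords cannot do this for the same factor. The argument for names and $\So_0$ is identical.
\end{proof}

\begin{lemma}\label{progress}
If $W$ is reduced and $W\notin\K_{\beta+1}$, then $W[i,j]\in\K_{\beta+2}\setminus\K_\beta$ for some positions $i\leq j$.
\end{lemma}

\begin{proof}
Otherwise $W$ has the same blocks over $\K_\beta$, $\K_{\beta+1}$ and $\K_{\beta+2}$. By \eqref{blockeq} and (S2) these blocks lie in $\K_{\beta+1}$, so $W$ is dense over $\K_{\beta+1}$. By (S3), some subword in $\K_{\beta+2}$ meets two blocks, a contradiction.
\end{proof}

Suppose $W\notin\K_\gamma$, where $\gamma<\alpha$ or $\gamma=\alpha$ is a limit. To each $\beta<\gamma$ assign the first pair $(i,j)$ given by Lemma \ref{progress}. A pair can be assigned to at most two ordinals, and these are consecutive. Recording also the parity of $\beta$, we have
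\begin{equation}\label{injection}
\text{an injection } \gamma\to\omega \text{ defined from } W \text{ and the tower.}
\end{equation}

\begin{lemma}\label{highrank}
If $W$ is elementary over $\K_\alpha$ and $\beta<\alpha$, then infinitely many pieces of $W$ lie outside $\K_\beta$.
\end{lemma}

\begin{proof}
Otherwise, passing to an elementary subword, we may assume that all pieces lie in $\K_\beta$. If $W$ is a ray over $\K_\alpha$ then it is a ray over $\K_\beta$, and (S2) puts it in $\K_{\beta+1}\subseteq\K_\alpha$. This is absurd, and inverses of rays are excluded in the same way. If $W$ is dense over $\K_\alpha$ then its pieces are also its blocks over $\K_\beta$, so it is dense over $\K_\beta$. By (S3), a subword meeting two pieces lies in $\K_\alpha$, which is again impossible.
\end{proof}

\subsection{Codes}\label{codes}

Suppose that $\{\K_\beta\}_{\beta\leq\alpha}$ and $\{\Lo_\beta\}_{\beta\leq\alpha}$ are towers in the two systems, and that $\K_\alpha$ and $\Lo_\alpha$ are the families of a stage with isomorphism $\phi$ and spelling $\sigma$. We define a code for $\phi$.

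Listing the finite restrictions of a word, and using the injections $G_n\to 2^\omega$, we get an injection $\epsilon$ from the words of the first system to $2^\omega$. We order words by the lexicographic order of their images. Let $B\in\K_\alpha$ be nonempty. Put $m=d(B)$ and $z=y_{m+1}$, and let
$$N_B\equiv\prod_{k\in\omega}y_{m+2+2k+\epsilon(B)(k)}.$$
This is a name in the second system, and together with $m$ it determines $B$.

Next we define a plain word $Z_B$ in the second system. If $B$ has rank $0$ let $Z_B\equiv N_B$. If $B$ has rank $\gamma+1$ then \eqref{injection} and Cantor normal forms give an injection $e:\omega^{2+\gamma}\to\omega$, and we let
$$Z_B\equiv\prod_{\xi<\omega^{2+\gamma}}y_{m+2+e(\xi)}.$$
By Lemma \ref{plain}, this is a ray over $\Lo_\gamma$ and it lies in $\Lo_\alpha$.

Suppose that $B$ strictly precedes $B^{-1}$. Remove the letters of level at most $m+1$ from the terms of $\sigma(B)$, breaking them into finitely many subwords, and discard the empty ones. We get nonempty words $C_1,\ldots,C_r\in\Lo_\alpha$, with $r\geq 0$, such that $[C_1]\cdots[C_r]=\phi[B]$. Put
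$$M_B\equiv z\,N_B^{-1}\,z\,Z_B\,z\,Z_B^{-1}\,z\,(C_1z)\cdots(C_rz)\,N_{B^{-1}}\,z,\qquad M_{B^{-1}}\equiv M_B^{-1}.$$

Suppose instead that $B\equiv B^{-1}$. The order-reversing bijection witnessing this reverses each of the finite sets of positions of a given level, so it has order at most two. As $B$ is reduced and nonempty, it follows that $B\equiv UxU^{-1}$ with $x$ an involution. Hence $[B]=1$, the systems are of the second kind, and $z=z^{-1}$. Put
$$M_B\equiv z\,Z_B\,z\,Z_B^{-1}\,z,$$
so that once again $M_{B^{-1}}\equiv M_B^{-1}$. This is the only use of the hypothesis on involutions.

In all cases define
$$D_B\equiv N_B\,M_B\,N_{B^{-1}}^{-1},\qquad F(B)\equiv y_m\,D_B\,y_m^{-1}.$$
By Lemma \ref{normal}, first $D_B$ and then $F(B)$ is reduced. As $\Lo_\alpha$ is closed, $F(B)\in\Lo_\alpha$. Letters are trivial in $\Gamma(\Lo_\alpha)$, so (C1) holds by inspection. We can read $m$ and $N_B$ from $F(B)$, so $F$ is injective. We note two more properties.
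\begin{enumerate}[(F1)]
\item The two end letters of $F(B)$ have level $d(B)$, and all its other letters have higher level.
\item $F(B)$ has a subword which is a name. If $B$ has rank $\gamma+1$, then $F(B)$ has a subword which is a ray over $\Lo_\gamma$.
\end{enumerate}

The next lemma says that $F$ creates no cancellation, even of an infinite nature.

\begin{lemma}\label{independent}
Let $\{B_\lambda\}$ be nonempty members of $\K_\alpha$, indexed by a totally ordered set, with only finitely many having each value of $d$. If $\prod_\lambda F(B_\lambda)\sim E$ then $\prod_\lambda B_\lambda\sim E$.
\end{lemma}

\begin{proof}
Fix $n$. We prove $p_n(\prod B_\lambda)=1$ by induction on the number of $\lambda$ with $d(B_\lambda)\leq n$. If there are none the claim is trivial. Otherwise let $m\leq n$ be the least value of $d$, and let $B_1,\ldots,B_k$ be the factors attaining it, in order. Write
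$$\prod_\lambda F(B_\lambda)\equiv t_0F(B_1)t_1\cdots F(B_k)t_k.$$
We claim that for some $0<i<k$ both $t_i\sim E$ and $B_{i+1}\equiv B_i^{-1}$.

Suppose not. Delete the inner $t_i$ which are $\sim E$ and cancel the resulting pairs $y_m^{-1}y_m$. We are left with words $y_mD_{B_i}\cdots D_{B_j}y_m^{-1}$ separated by nontrivial elements of $\Ho_{m+1}$, where $B_{l+1}\not\equiv B_l^{-1}$ for $i\leq l<j$. In $D_{B_i}\cdots D_{B_j}$, consecutive letters of level $m+1$ enclose either a nonempty reduced word or a word $N_{B_l^{-1}}^{-1}N_{B_{l+1}}$. The latter is nontrivial, since the two names are distinct reduced words. By Lemma \ref{normal}, $D_{B_i}\cdots D_{B_j}\not\sim E$. By the same lemma at level $m$ the whole product is nontrivial. This contradiction proves the claim.

Take $i$ as in the claim. The induction hypothesis applies to the factors strictly between $B_i$ and $B_{i+1}$. Since $F(B_i)t_iF(B_{i+1})\sim E$, it also applies to the factors which remain after deleting $B_i$, $B_{i+1}$ and everything between them. Both products have trivial image under $p_n$, and hence so does $\prod B_\lambda$.
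\end{proof}

\begin{proposition}\label{iscode}
$F$ is a code for $\phi$.
\end{proposition}

\begin{proof}
It remains to check (C2). By (C1) we may assume that $W$ is a ray or dense over $\K_\alpha$, with pieces $W_\lambda$. By (F1), $f(W)\equiv\prod F(W_\lambda)$ is a word. We call the $F(W_\lambda)$ its factors.

First we show that $f(W)$ is reduced. Letters of different factors can be adjacent only when $W$ is a ray, and then they have different levels. Suppose that a nonempty subword $T$ is $\sim E$. It does not lie within one factor, so it contains an end letter of each factor which it meets. By (F1), all its letters of least level are end letters. By Lemma \ref{normal}, two consecutive letters of this level enclose a subword $t\sim E$. They are not the two ends of one factor, so they belong to different factors with the same value of $d$. This is impossible when $W$ is a ray. When $W$ is dense, they are the last letter of one factor and the first letter of a later one. Then $t\equiv\prod_{\lambda\in J}F(W_\lambda)$ for a nonempty interval $J$. Lemma \ref{independent} gives $\prod_{\lambda\in J}W_\lambda\sim E$, although $W$ is reduced.

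Next we show that $f(W)\notin\Lo_\alpha$. If $\alpha=0$ this follows from (F2) and Lemma \ref{plain}(2). If $\alpha=\beta+1$ then by Lemma \ref{highrank} infinitely many pieces have rank $\beta+1$, and again (F2) and Lemma \ref{plain}(2) apply. If $\alpha$ is a limit and $\beta<\alpha$, then some piece has rank $\gamma+1$ with $\gamma\geq\beta$. By (F2), $f(W)$ has a subword outside $\Lo_\gamma$, so $f(W)\notin\Lo_\beta$.

A subword of $f(W)$ which meets finitely many factors lies in $\Lo_\alpha$. One which meets infinitely many includes $f(W')$ for an elementary subword $W'$ of $W$, so it does not lie in $\Lo_\alpha$. Thus if $W$ is dense then $f(W)$ is dense and its blocks are the factors. If $W$ is a ray then so is $f(W)$. In that case the values $d(W_k)$ increase, so by (F1) the records of $f(W)$ are exactly the last positions of the factors.
\end{proof}

\subsection{The recursion}\label{finish}

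\begin{proof}[Proof of Theorem \ref{systems}]
We define stages indexed by $\alpha\leq\omega_1$, each extending the earlier ones, whose families $\K_\alpha$ and $\Lo_\alpha$ form towers.

In either system, $\Gamma(\So_0)$ is generated by the names, subject only to the relations that deleting a finite initial subword does not change the element. Matching names with the same sequence of subscripts, and using Lemma \ref{presentation}, gives an isomorphism $\Gamma(\K_0)\to\Gamma(\Lo_0)$. To spell a word, take its standard factorization over $\So_0$, drop the factors in $\N$, and replace each name or inverse name by its match.

Given stage $\alpha$, Proposition \ref{iscode} supplies a code for its isomorphism and, by symmetry, a code for the inverse. Proposition \ref{extension} then supplies stage $\alpha+1$. At limits we take unions, noting that $\Gamma$ of an increasing union is the direct limit of the groups. Every step is a defined function of the two systems and the earlier steps, so no choice is used.

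If a reduced word were outside $\K_{\omega_1}$, then \eqref{injection} would give an injection $\omega_1\to\omega$. So $\K_{\omega_1}$ contains all reduced words of the first system, and similarly for $\Lo_{\omega_1}$. By Lemma \ref{presentation} the groups of the two systems are isomorphic.
\end{proof}

\section{Theorem \ref{measurable}}\label{meas}

From now on we may use ZFC. Consider the systems used for Theorem \ref{main}, with countable groups. Identifying a word with its sequence of finite restrictions makes the set of words a Polish space. By Lemma \ref{normal}, a word fails to be reduced exactly when two letters of the same level enclose a possibly empty subword which is $\sim E$. So $\Red$ is Borel, and reduction is a Borel map because its graph is Borel. The deletions and regroupings of factors in Section \ref{words} have Borel lifts in both directions.

Let $h(W)$ be the reduction of the concatenation of the terms of $\sigma(W)$, where $\sigma$ is the spelling of the final stage. This is a lift of the isomorphism of Theorem \ref{systems}. By a \emph{model} we mean a transitive model of a sufficiently large finite part of ZFC which contains a real coding the groups, their injections into $2^\omega$, and the markers.

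\begin{lemma}\label{absolute}
If $M$ is a model and $W\in M$ is reduced, then the value of $h(W)$ computed in $M$ is the true one. The same holds for the lift of the inverse isomorphism.
\end{lemma}

\begin{proof}
We show by induction on $\alpha\leq\omega_1^M$ that $M$ correctly computes membership in $\K_\alpha$ and $\Lo_\alpha$, and the spellings, for words in $M$. This suffices, since in $M$ every reduced word has a rank. Limits are immediate.

If membership in a family $\So$ is computed correctly, then so are membership in $\langle\So\rangle$ and standard factorizations. Indeed, the singular cuts of a word in $M$ form a compact set coded in $M$. Its finiteness is absolute, and when it is finite its points lie in $M$. So Lemma \ref{factor} applies. This handles $\N$ and stage $0$.

Assume the claim up to $\alpha$. Call $W[i,j]$, and the subwords running from a position to one end of $W$, the \emph{basic} subwords of $W$. Whether $W$ is elementary, and what its pieces are, is decided by testing $W$, its basic subwords and then its blocks for membership in $\K_\alpha$. Hence these notions are absolute. So are the codes and the maps $f,f'$, which are built from the spellings and from the membership tests in \eqref{injection}. Moreover, if $f'(U)\in M$ then $U\in M$, since $U$ can be read from the names in the pieces of $f'(U)$. The same goes for $f$.

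It remains to consider the fixed point $P$. For an elementary word $W$ over $\K_\alpha$, let $\Delta(W)$ be the countable set of $U$ such that $f'(U)$ is the core of an elementary basic subword of $W$. Define $\Delta'$ symmetrically. Every elementary subword of $W$ includes an elementary basic subword. So for $Y$ closed under elementary subwords, $W\in f'(Y)^\perp$ if and only if $\Delta(W)\cap Y=\emptyset$. For $X$ closed under elementary subwords we therefore have
$$W\in\Theta(X)\iff\text{every }U\in\Delta(W)\text{ satisfies }\Delta'(U)\cap X\neq\emptyset.$$
Now $P$ is obtained by iterating $\Theta$ from $\emptyset$, and all the iterates are closed under elementary subwords. Whether $W\in P$ is thus decided by an inductive definition on the closure of $\{W\}$ under $\Delta$ and $\Delta'$. For $W\in M$ this closure belongs to $M$, so the induction has the same outcome in $M$. It follows that $P$, $Q$, $\widehat P$, $\widehat Q$ and the words $T^*$ are computed correctly. Hence so are the families and spellings of stage $\alpha+1$.
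\end{proof}

\begin{proof}[Proof of Theorem \ref{measurable}]
We use Solovay's argument \cite{So}, as in \cite{FN}. Let $e$ be a Borel map from a Polish space to $\Red$, and let $M$ be a countable model containing codes for the space and for $e$. The points $x$ which are Cohen generic over $M$ form a comeager set. For such $x$, Lemma \ref{absolute} shows that $h(e(x))$ is computed correctly in $M[x]$. By the forcing theorem, each finite restriction of $h(e(x))$ is decided by a basic neighborhood of $x$. So $h\circ e$ is continuous on a comeager set, and it has the Baire property.

For a Borel probability measure on $\Red$ coded in $M$, use instead the points which are random over $M$. They form a Borel set of full measure, and $h$ is Borel on this set. The lift of the inverse is treated in the same way.
\end{proof}

\section{Theorem \ref{involutions}}\label{last}

The idea is that a measurable homomorphism must act letter by letter on a generic densely ordered word, and it has no way of choosing an orientation for an involution. The first step below adapts the stabilizer method used in lifting theorems for $\mathcal{P}(\omega)/\mathrm{Fin}$ \cite{V}.

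In this section $\Ho=\circledast_n\Z$. It is a Borel subgroup of the inverse limit of the countable free groups $p_m(\Ho)$. Let $q_n:\Ho\to\Ho_n$ be the homomorphism deleting the letters of level less than $n$, and write $\approx$ for equality in $\Ar(\Z)$. By \cite[Proposition 14]{CHM}, we have $U\approx V$ if and only if $q_n(U)=q_n(V)$ for some $n$. The same description holds for $\Ar(\Z/2)$.

\subsection{Generic words}

Let $u_n$ be the letter of level $n$ in $\circledast_n\Z/2$. Let $\Oo$ be the compact space of words in which each $u_n$ occurs at most once. All these words are reduced, and the infinite ones are nontrivial in $\Ar(\Z/2)$.

Consider the tuples $(W_1,\ldots,W_k)$ of members of $\Oo$, no two of which share a letter. Let $O_L(s_1,\ldots,s_k)$ be the set of such tuples for which deleting the letters of level $\geq L$ from $W_i$ leaves $s_i$. The nonempty sets of this form are the \emph{basic} sets. They are compact and open, and they form a base. Put $\Oo_L=O_L(E)$. We say that a property holds \emph{generically} on a basic set if it holds on a comeager subset.

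Omitting a coordinate, inverting a coordinate, or concatenating two coordinates is a continuous map which sends each basic set onto a basic set. Such a map is open. So a set with the Baire property is comeager in the image of a basic set if and only if its preimage is comeager in that basic set. We use this without further mention.

\begin{proposition}\label{generic}
Let $h:\Oo\to\Ho$ have the Baire property. Suppose that $h(UV)\approx h(U)h(V)$ generically on $O_0(E,E)$, and that $h(U^{-1})\approx h(U)^{-1}$ generically on $\Oo$. Then for some $N$ we have $h(Y)\approx 1$ generically on $\Oo_N$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We replace $h$ by a map which is exactly multiplicative. By the Baire category theorem there are $n$ and a basic set $O_N(s,s')$ on which generically $q_nh(UV)=q_nh(U)\,q_nh(V)$. Replace $h$ by $q_nh$, which changes nothing modulo $\approx$. Put
$$a(U,Y)=h(U)^{-1}h(UY),\qquad b(Y,V)=h(YV)h(V)^{-1}.$$
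For generic $(U,Y,V)\in O_N(s,E,s')$, both $h(UY)h(V)$ and $h(U)h(YV)$ equal $h(UYV)$. Hence $a(U,Y)=b(Y,V)$.

Fix $m$. The function $p_ma$ takes countably many values. So the basic sets $O_L(t,w)\subseteq O_N(s,E)$, with $L\geq N$, on which it is generically constant have dense union. Suppose that its generic value on $O_L(t,w)$ is $c$. Considering $O_L(t,w,s')$, we see that $p_mb=c$ generically on $O_L(w,s')$. Define $\theta_m(Y)=c$ for all $Y\in O_L(w)$. This is unambiguous: if $O_L(w)$ meets $O_{L'}(w')$ and $L\leq L'$, then $O_{L'}(w',s')\subseteq O_L(w,s')$. So $\theta_m$ is locally constant on a dense open subset of $\Oo_N$, and $p_ma(U,Y)=\theta_m(Y)$ generically.

Let $\theta=(\theta_m)_{m\in\omega}$. Then $a(U,Y)=\theta(Y)$ generically on $O_N(s,E)$. It follows that $\theta(Y)\in\Ho$ and $\theta(Y)\approx h(Y)$ generically on $\Oo_N$. The identity $a(U,YY')=a(U,Y)\,a(UY,Y')$ gives
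\begin{equation}\label{mult}
\theta(YY')=\theta(Y)\theta(Y')\quad\text{generically on }O_N(E,E).
\end{equation}

\textbf{Step 2.} We make $\theta$ respect inverses exactly. Generically $\theta(Y^{-1})\approx\theta(Y)^{-1}$. After composing $\theta$ with a further $q_n$, we may assume that $\theta(Y^{-1})=\theta(Y)^{-1}$ generically on some $O_L(t)\subseteq\Oo_N$ with $L\geq N$. For generic $(Y,Y')\in O_L(t,E)$ this equation holds for both $Y$ and $YY'$. By \eqref{mult} it then holds for $Y'$. Replacing $N$ with $L$, we have
\begin{equation}\label{inv}
\theta(Y^{-1})=\theta(Y)^{-1}\quad\text{generically on }\Oo_N.
\end{equation}

\textbf{Step 3.} Fix $m$ and let $\tau=p_m\theta$. We show that $\tau=1$ generically on $\Oo_N$. Choose $L\geq N$ and $O_L(t)\subseteq\Oo_N$ on which $\tau$ is generically constant. For generic $(Y,Y')\in O_L(t,E)$ we have $\tau(Y)\tau(Y')=\tau(YY')=\tau(Y)$. So $\tau=1$ generically on $\Oo_L$.

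We continue by downward induction. Suppose that $k\geq N$ and $\tau=1$ generically on $\Oo_{k+1}$. Let $O_{L'}(t_0u_kt_1)$ be any basic subset of $\Oo_k\setminus\Oo_{k+1}$ on which $\tau$ has a generic value $c$. For generic $(Y,Z,Y')\in O_{L'}(t_0,u_k,t_1)$ we get
$$c=\tau(YZY')=\tau(Y)\tau(Z)\tau(Y')=\tau(Z).$$
So $\tau=c$ generically on $O_{L'}(u_k)$. This set is invariant under inversion, because $u_k=u_k^{-1}$. By \eqref{inv} we have $c=c^{-1}$, and as $c$ lies in a free group, $c=1$. The basic sets considered have dense union in $\Oo_k\setminus\Oo_{k+1}$, so $\tau=1$ generically on $\Oo_k$. This completes the induction.

Since $N$ does not depend on $m$, we conclude that $\theta=1$, and hence $h\approx 1$, generically on $\Oo_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{involutions}(1)]
Restrict a lift of a Baire measurable homomorphism to $\Oo$ and apply Proposition \ref{generic}. The finite words form a meager subset of $\Oo_N$. So some infinite word of $\Oo$ represents a nontrivial element of the kernel.
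\end{proof}

\subsection{A model}

\begin{proof}[Proof of Theorem \ref{involutions}(2)]
Start with a model $V$ of ZFC. Let $\mathbb{P}$ be the forcing which adds $\aleph_1$ Cohen reals, and let $G$ be generic. The inner model $L(\mathbb{R})$ of $V[G]$ satisfies ZF + DC. We use the standard facts that $\mathbb{P}$ is homogeneous and that $V[G]$ is a $\mathbb{P}$-extension of $V[x]$ for every real $x\in V[G]$ (see \cite{J}).

Let $\Phi:\Ar(\Z/2)\to\Ar(\Z)$ be a homomorphism in $L(\mathbb{R})$. It is definable in $V[G]$ from ordinals and a real. Enlarging $V$, we may assume that this real is in $V$. We write $\Phi(W)$ for the image of the element represented by $W$.

We claim that for each $W\in\Oo$ there is a word $U\in V[W]$ such that, over $V[W]$, every condition forces $U$ to represent $\Phi(W)$. This is the usual argument for pinned equivalence relations (see \cite{LZ}). Work over $V[W]$ and take a name $\dot U$ for a representative which uses only countably many coordinates. An automorphism of $\mathbb{P}$ moves it to a name $\dot U'$ using a disjoint set of coordinates. Both are forced to represent $\Phi(W)$, so some condition forces $q_n(\dot U)=q_n(\dot U')$ for a particular $n$. As the coordinates are disjoint, that condition decides every finite restriction of the reduced word $q_n(\dot U)$. This yields $U\in V[W]$ which is forced by that condition to represent $\Phi(W)$. By homogeneity every condition forces it.

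Each basic subset of $\Oo$ contains words in $V[G]$ which are Cohen generic over $V$. So, by the claim, there is in $V$ a Cohen name for such a word $U$ as a function of the generic word $W$. This name gives a Borel map $h:\Oo\to\Ho$, coded in $V$, such that $h(W)$ represents $\Phi(W)$ whenever $W\in V[G]$ is Cohen generic over $V$.

If $(W,W')\in O_0(E,E)$ is Cohen generic over $V$ then so are $W$, $W'$, $WW'$ and $W^{-1}$. The identities in the hypothesis of Proposition \ref{generic} therefore hold at all Cohen generic points. Every nonmeager Borel set coded in $V$ contains such a point, so these identities hold generically. Proposition \ref{generic} now gives a Cohen generic word $W$ with $h(W)\approx 1$. This word is infinite, so $\Phi$ is not injective.
\end{proof}

\end{document}
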